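\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Characterization of\\
Globally Rigid Periodic Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaszanitzky, Schulze and Tanigawa~\cite{kst} characterized the generic
periodic frameworks in $\R^2$ that are globally rigid under a fixed lattice,
extending a theorem of Jackson and Jord\'an~\cite{jj}. We give a short,
self-contained proof of their result. One rank count, along an $st$-ordering
of the vertices, shows that two equivalent frameworks are congruent on the
star of some vertex. A second count shows that this vertex can be eliminated,
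whatever its degree. The proof needs no matroid ear decompositions and no
Laman-type theorem, and it also yields the theorem of Jackson and Jord\'an.
\end{abstract}

\noindent {\em Key words}: global rigidity, periodic framework, group-labeled
graph, equilibrium stress, $st$-ordering.

\section{Introduction}

A framework $(G,p)$ in the plane consists of a graph $G=(V,E)$ and a position
$p(v)\in\R^2$ for each vertex $v$. It is \emph{globally rigid} if its edge
lengths determine $p$ up to an isometry, and \emph{rigid} if they do so among
the maps close to $p$. It is \emph{redundantly rigid} if it is rigid and stays
rigid when any one edge is deleted. For finite frameworks with algebraically
independent coordinates, global rigidity is described by the following
theorem. Necessity is due to Hendrickson~\cite{hend}, and sufficiency to
Jackson and Jord\'an~\cite{jj}, building on work of Connelly~\cite{con}.

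\begin{theorem}[\cite{hend,con,jj}]\label{thm:jj}
A generic framework in $\R^2$ whose graph is simple and has at least four
vertices is globally rigid exactly when it is $3$-connected and redundantly
rigid.
\end{theorem}

The simplest earlier proof of sufficiency that we know is
Tanigawa's~\cite[Section~4.3]{tan}. It shows that such a graph has a vertex
of degree three, or an edge whose deletion preserves both conditions. In the
first case the vertex is replaced by a clique on its neighbors. The dichotomy
is proved with ear decompositions of the rigidity matroid, $2$-sums and
cleavings, and an extremal choice of a $2$-separation.

For periodic frameworks with a fixed lattice, rigidity in the plane was
characterized by Ross~\cite{ross}, and global rigidity by Kaszanitzky, Schulze
and Tanigawa~\cite{kst}. The latter result is stated below as
Theorems~\ref{thm:one} and~\ref{thm:two}. Its proof follows the plan
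of~\cite{tan}, and most of the work goes into the periodic form of the
dichotomy~\cite[Lemma~4.6]{kst}. Later papers give sufficient conditions in
all dimensions~\cite{kks}, a characterization by stress matrices~\cite{dstt},
and analogues for point groups~\cite{ckst}. We know of no other proof of the
combinatorial characterization.

Here we prove it without the dichotomy. Let $p$ be generic and let $q$ have
the same edge lengths. The argument has two steps.
\begin{enumerate}
\item The rigidity matrices of $p$ and $q$, written side by side, have rank at
most $2|V|-2$. Reading this matrix forwards and backwards along an
$st$-ordering shows that $p$ and $q$ are congruent on the star of some vertex
(Lemma~\ref{lem:star}).
\item Replacing \emph{any} vertex by a clique on its neighbors preserves the
hypotheses, unless only two edges remain (Lemma~\ref{lem:elim}).
\end{enumerate}
Induction on $|V|$ finishes the proof. We never look for a vertex of small
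degree or for a removable edge. Nor do we use the theorems of Laman, of Ross,
or of Gortler, Healy and Thurston~\cite{ght}. The rigidity of circuits is
proved directly (Lemma~\ref{lem:comp}), and Theorem~\ref{thm:jj} is obtained
as a consequence.

Several ingredients are borrowed, although we prove all of them.
Lemma~\ref{lem:stress} is Connelly's observation~\cite{con} that the stresses
of a generic framework are stresses of every equivalent one; see~\cite{dstt}
for periodic stresses. The necessary conditions are those of~\cite{kst}, and
we obtain them by Hendrickson's method~\cite{hend}. Vertex elimination comes
from~\cite{jjs,tan,kst}. The count in Lemma~\ref{lem:count} adapts those of
Lov\'asz and Yemini~\cite{ly} and of~\cite[Theorem~3.2]{jj}, and a similar
count with coloops appears in~\cite[Section~5]{jt}. The use of a vertex
ordering was suggested by Vill\'anyi's rank estimate from random
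orderings~\cite{vil}. What we believe to be new is the $st$-ordering argument,
the induction that it makes possible, and the proof of Lemma~\ref{lem:comp}.

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:nec} proves
necessity. Section~\ref{sec:suf} states the main theorems and proves
sufficiency, apart from the elimination lemma, which is proved in
Section~\ref{sec:comb}. Section~\ref{sec:end} deduces Theorem~\ref{thm:jj}.

\section{Preliminaries}\label{sec:pre}

\subsection{Periodic graphs}

Let $\Gamma\cong\mathbb{Z}^k$ with $k\in\{1,2\}$, written additively. A
\emph{$\Gamma$-labeled graph} is a finite loopless directed multigraph
$G=(V,E)$ with a map $\psi:E\to\Gamma$. We usually suppress $\psi$, and we
write $n=|V|$. An edge may be reversed if its label is negated. Edges with the
same tail, head and label are identified. The \emph{covering} of $G$ is the
periodic graph on $V\times\Gamma$ in which each edge $e$ from $v$ to $w$ joins
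$(v,\gamma)$ to $(w,\gamma+\psi(e))$ for all $\gamma$.

The label of a walk is the sum of the labels of its edges, directed along the
walk. For a subgraph $H$, the labels of the closed walks in $H$ generate a
group $\Gamma_H$, whose rank is the \emph{rank} of $H$. If $\Gamma_H=0$, then
$H$ is \emph{balanced}. \emph{Switching} at $v$ by $\gamma$ adds $\gamma$ to
the labels of the edges leaving $v$ and subtracts it from those entering $v$.
This does not change the label of a closed walk. By switching the labels on a
spanning forest of $H$ to $0$, we can bring all labels of $H$ into $\Gamma_H$.

We write $E_v$ for the set of edges at $v$, always directed away from $v$. For
$X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor
in $X$. The \emph{boundary} $B(H)$ consists of the vertices of $H$ that meet
an edge outside $H$, and $I(H)=V(H)\setminus B(H)$ is the \emph{interior}. A
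\emph{$(0,2)$-block} is a balanced subgraph $H$ with $|B(H)|=2$ and
$I(H)\neq\emptyset$.

A graph is \emph{$2$-connected} if it is connected, has at least two vertices
and has no cut vertex. The \emph{$2$-connected components} of a graph are its
maximal $2$-connected subgraphs. Any two edges of a $2$-connected graph $G$
lie on a common cycle, so in such a graph
\begin{equation}\label{eq:boundary}
|B(H)|\geq 2\quad\text{whenever }\emptyset\neq E(H)\neq E(G).
\end{equation}
Every $2$-connected graph has an \emph{$st$-ordering}~\cite{lec}: an ordering
$v_1,\dots,v_n$ of $V$ in which each $v_i$ with $1<i<n$ has an earlier and a
later neighbor. To construct one, start with the ends of an edge. While
unordered vertices remain, take a path through some of them that joins two
distinct ordered vertices, and insert its inner vertices, in order, directly
after its earlier end.

\subsection{Periodic frameworks}

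Fix a homomorphism $L:\Gamma\to\R^2$ that is \emph{nonsingular}, meaning that
$L(\Gamma)$ spans a $k$-dimensional subspace. A \emph{$\Gamma$-labeled
framework} $(G,p)$ is a $\Gamma$-labeled graph with a map $p:V\to\R^2$. It
represents the \emph{$L$-periodic framework} that places the vertex
$(v,\gamma)$ of the covering at $p(v)+L(\gamma)$. The \emph{vector} of an edge
$e$ from $v$ to $w$ is
\[
p_e=p(w)+L(\psi(e))-p(v).
\]
The edge vectors along a closed walk with label $\gamma$ sum to $L(\gamma)$.
When we switch at $v$ by $\gamma$ we also add $L(\gamma)$ to $p(v)$, so that
neither the edge vectors nor the periodic framework change.

Let $K$ be the field generated by the coordinates of the vectors in
$L(\Gamma)$. We call $p$ \emph{generic} if its $2n$ coordinates are
algebraically independent over $K$. Switching and restriction preserve
genericity. \emph{From now on $p$ is generic}, while $q$ denotes an arbitrary
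map $V\to\R^2$. For every $\Gamma$-labeled graph on $V$,
\begin{equation}\label{eq:generic}
\begin{split}
&\text{$p_e$ and $p_f$ are linearly independent for distinct $e,f\in E_v$, and}\\
&\text{$p_e$ and $L(\gamma)$ are linearly independent for $\gamma\neq0$,}
\end{split}
\end{equation}
because the determinants in question are nonzero polynomials in $p$ over $K$.

\subsection{Rigidity and global rigidity}

We say that $q$ is \emph{equivalent} to $p$ on $G$ if $\|q_e\|=\|p_e\|$ for all
$e\in E$. It is \emph{congruent} to $p$ if an isometry $x\mapsto Sx+c$ carries
the periodic framework of $p$ to that of $q$, vertex by vertex. Comparing the
images of $(v,0)$ and $(v,\gamma)$, we see that congruence means
\[
q=Sp+c\quad\text{with $S$ orthogonal and fixing $L(\Gamma)$ pointwise.}
\]
Thus $S$ is the identity or, when $k=1$, possibly the reflection in the line
spanned by $L(\Gamma)$.

The framework $(G,p)$ is \emph{$L$-periodically globally rigid} if every $q$
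equivalent to $p$ is congruent to $p$. It is \emph{$L$-periodically rigid} if
this holds for all $q$ near $p$, and \emph{redundantly} so if each $(G-e,p)$
is $L$-periodically rigid as well. Outside the main theorems we omit the word
``$L$-periodically''.

\subsection{Motions and stresses}\label{sec:matrix}

The \emph{rigidity matrix} $R(G,q)$ has a row for each edge and two columns
for each vertex. The row of an edge $e$ from $v$ to $w$ has $-q_e$ at $v$,
$q_e$ at $w$ and zeros elsewhere. This is half the Jacobian of
$q\mapsto(\|q_e\|^2)_{e\in E}$. The elements of its kernel are the
(infinitesimal) \emph{motions} of $(G,q)$. The elements $\omega$ of its left
kernel are the \emph{stresses}, and they are described by
\begin{equation}\label{eq:stress}
\sum_{e\in E_v}\omega_eq_e=0\qquad(v\in V).
\end{equation}
Motions and stresses of $G$ mean those of $(G,p)$.

A minor that vanishes at $p$ vanishes identically, so $r(G):=\rank R(G,p)$ is
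the maximum of $\rank R(G,q)$ over all $q$. It therefore does not depend on
$p$. A linear change of coordinates shows that it does not depend on $L$
either. Constant maps are motions, so $r(G)\leq2n-2$.

By the constant rank theorem, the maps equivalent to $p$ form near $p$ a
smooth manifold whose tangent space at $p$ is the space of motions. The maps
congruent to $p$ form one or two planes. Hence, as in~\cite{ar}, $(G,p)$ is
rigid if and only if $r(G)=2n-2$, and rigidity is a property of $G$. Moreover,
\begin{equation}\label{eq:rigid}
\text{a rigid graph with $n\geq2$ is connected and unbalanced.}
\end{equation}
Indeed, connected components can be translated separately. If all labels are
$0$, then $v\mapsto Jp(v)$ is a nonconstant motion, where $J$ denotes rotation
by $\pi/2$.

The rows of $R(G,p)$ define a matroid on $E$. A \emph{circuit} is a minimal
dependent set of edges. It supports a nonzero stress, which is unique up to
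scaling and nonzero on each of its edges. A \emph{coloop} is an edge $e$ that
lies in no circuit; equivalently, some motion of $G-e$ is not a motion of $G$.
So $G$ is redundantly rigid if and only if it is rigid and has no coloop. By
(\ref{eq:generic}) and (\ref{eq:stress}), a graph without coloops has no
vertex of degree one or two.

\begin{lemma}\label{lem:stress}
If $q$ is equivalent to $p$ on $G$, then $R(G,q)$ and $R(G,p)$ have the same
column space. In particular, they have the same rank and the same stresses.
\end{lemma}
\begin{proof}
Let $D$ be the partial derivative on the field $K(p)$ with respect to one
coordinate of $p$. In characteristic zero a derivation extends to every
finitely generated field extension~\cite[Chapter~VIII, \S5]{lang}, so $D$
extends to $K(p,q)$. Applying $D$ to the equations $\|p_e\|^2=\|q_e\|^2$ gives
\[
R(G,p)\,Dp=R(G,q)\,Dq.
\]
The left side is an arbitrary column of $R(G,p)$. So the column space of
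$R(G,p)$ lies in that of $R(G,q)$, and they are equal because
$\rank R(G,q)\leq r(G)$.
\end{proof}

\section{Necessary Conditions}\label{sec:nec}

\subsection{Connectivity conditions}

\begin{lemma}\label{lem:conn}
Suppose that $(G,p)$ is globally rigid and $n\geq2$. Then $G$ is connected,
has rank $k$ and has no $(0,2)$-block. If $k=1$, then $G$ is $2$-connected.
\end{lemma}
\begin{proof}
By (\ref{eq:rigid}), $G$ is connected and has rank at least one. Suppose that
it has rank one and $k=2$. Switch all labels into $\Gamma_G$ and reflect $p$ in
the line spanned by $L(\Gamma_G)$. The result is equivalent to $p$. By
(\ref{eq:generic}) it is not a translate of $p$, a contradiction.

If $H$ is a $(0,2)$-block, switch its labels to $0$ and reflect the points of
$I(H)$ in the line through the two points of $B(H)$. If $k=1$ and $v$ is a cut
vertex, reflect one connected component of $G-v$ in the line through $p(v)$
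parallel to $L(\Gamma)$. In either case we obtain an equivalent map $q\neq p$
that agrees with $p$ at two vertices $a,b$. The linear part of a congruence
from $p$ to $q$ would fix both $p(b)-p(a)$ and $L(\Gamma)$. By
(\ref{eq:generic}) it would be the identity, giving $q=p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $k=2$ and let $G$ be connected. Then $(G,p)$ is globally rigid if and only
if its restriction to each $2$-connected component is globally rigid.
\end{lemma}
\begin{proof}
Here congruence means that $q-p$ is constant, so the ``if'' part is clear.
Conversely, let $q$ be equivalent to $p$ on a $2$-connected component $H$.
Each connected component of $G-E(H)$ contains exactly one vertex $v$ of $H$.
Translating it by $q(v)-p(v)$ extends $q$ to a map equivalent to $p$ on $G$.
Hence $q-p$ is constant.
\end{proof}

\subsection{Redundant rigidity}

\begin{lemma}\label{lem:red}
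Suppose that $(G,p)$ is globally rigid, where $n\geq3$ if $k=1$. Then $G$ is
redundantly rigid.
\end{lemma}
\begin{proof}
Certainly $G$ is rigid. Suppose that $e$ is a coloop, so that $r(G-e)=2n-3$.
Fix a vertex $v$, and let $Y$ be the set of maps $q$ that are equivalent to
$p$ on $G-e$ and have $q(v)=p(v)$. By Lemma~\ref{lem:stress}, $R(G-e,q)$ has
its maximum rank $2n-3$ at every $q\in Y$. So $Y$ is a smooth $1$-manifold
without boundary. A disconnected graph has $r\leq2n-4$, so $G-e$ is connected
and $Y$ is compact.

If $k=2$, put $\overline Y=Y$. If $k=1$, let $\overline Y$ be the quotient of
$Y$ by the reflection in the line through $p(v)$ parallel to $L(\Gamma)$. This
reflection fixes no $q\in Y$, since all edge vectors of such a $q$ would be
parallel, giving $\rank R(G-e,q)\leq n-1<2n-3$. In both cases $\overline Y$ is
a compact $1$-manifold without boundary, and the class of $p$ is its only
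point congruent to $p$.

The component of $\overline Y$ containing this point is a circle. The function
$\|q_e\|^2$ on the circle has nonzero derivative at $p$, because
$r(G)>r(G-e)$. Its value at $p$ is thus neither its maximum nor its minimum,
and so it is attained at a second point. This contradicts global rigidity.
\end{proof}

\section{Characterizing Periodic Global Rigidity}\label{sec:suf}

\subsection{Main theorems}

In both theorems, $(G,p)$ is a generic $\Gamma$-labeled framework in $\R^2$
with at least three vertices, and $L$ is nonsingular.

\begin{theorem}[{\cite[Theorem 4.1]{kst}}]\label{thm:one}
For $k=1$, the framework $(G,p)$ is $L$-periodically globally rigid exactly
when $G$ is $2$-connected, is redundantly $L$-periodically rigid, and contains
no $(0,2)$-block.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{kst}}]\label{thm:two}
For $k=2$, the framework $(G,p)$ is $L$-periodically globally rigid exactly
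when $G$ is connected and every $2$-connected component, taken as a graph on
its own, has rank two, is redundantly $L$-periodically rigid, and contains no
$(0,2)$-block.
\end{theorem}

Sufficiency rests on two lemmas. The first finds a vertex and the second
eliminates it.

\subsection{Algebraic part}

\begin{lemma}\label{lem:star}
Let $G$ be $2$-connected and without coloops, and let $q$ be equivalent to $p$
on $G$. Then there are a vertex $v$ and an orthogonal matrix $S$ such that
$q_e=Sp_e$ for all $e\in E_v$.
\end{lemma}
\begin{proof}
Put $z_e=(p_e,q_e)\in\R^4$. For $F\subseteq E$, let $\rho(F)$ be the dimension
of the span of $\{z_e:e\in F\}$. By (\ref{eq:generic}), we have
$\rho(F)\geq\min\{|F|,2\}$ for $F\subseteq E_v$. Each edge lies in the support
of a stress of $(G,p)$, which by Lemma~\ref{lem:stress} is also a stress of
$(G,q)$. So (\ref{eq:stress}) gives
\begin{equation}\label{eq:drop}
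\rho(E_v-e)=\rho(E_v)\qquad(e\in E_v).
\end{equation}

Suppose that $\rho(E_v)=2$ for some $v$. The vectors $p_e$ with $e\in E_v$
span $\R^2$, so the corresponding $z_e$ span the graph of a linear map $S$.
Thus $q_e=Sp_e$ on $E_v$. The binary quadratic form $\|Sx\|^2-\|x\|^2$ vanishes
at $|E_v|\geq3$ pairwise independent vectors. It is therefore zero, and $S$ is
orthogonal, as required.

It remains to exclude the case that $\rho(E_v)\geq3$ for all $v$. Take an
$st$-ordering $v_1,\dots,v_n$. Let $F_i^+$ and $F_i^-$ be the sets of edges
joining $v_i$ to later and to earlier vertices, respectively. Then
\[
\rho(F_i^+)+\rho(F_i^-)\geq
\begin{cases}3&\text{if }i\in\{1,n\},\\ 4&\text{if }1<i<n.\end{cases}
\]
In the first case one of the two sets is $E_{v_i}$. In the second case both
are nonempty. If each has at least two edges, the sum is at least $2+2$. If
one is a single edge, the sum is at least $1+3$ by (\ref{eq:drop}).

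Now consider the matrix $M=[\,R(G,p)\ \ R(G,q)\,]$, which has four columns for
each vertex. By Lemma~\ref{lem:stress}, $\rank M=r(G)\leq2n-2$. The sets
$F_i^+$ partition its rows. The row of $e\in F_i^+$ is zero at
$v_1,\dots,v_{i-1}$ and equals $\pm z_e$ at $v_i$. So $M$ is block triangular,
and $\rank M\geq\sum_i\rho(F_i^+)$. The reverse ordering gives
$\rank M\geq\sum_i\rho(F_i^-)$. Adding these inequalities, we get
\begin{equation}\label{eq:count}
4n-4\geq2\rank M\geq3+4(n-2)+3=4n-2,
\end{equation}
a contradiction.
\end{proof}

\subsection{Combinatorial part}

Let $e,f\in E_v$ have distinct heads $a,b$. Their \emph{shortcut} is the edge
from $a$ to $b$ with label $\psi(f)-\psi(e)$. Under any map $q$, its vector is
$q_f-q_e$. Let $G_v$ be the union of $G-v$ and all shortcuts at $v$. We call
an edge of this form a shortcut even if it was already present in $G$.

A \emph{flap} is a nonempty set $X\subseteq V$ such that $|N(X)|\leq2$ and the
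edges meeting $X$ form a balanced subgraph. The interior of a $(0,2)$-block is
a flap. Conversely, in a $2$-connected unbalanced graph, the edges meeting a
flap form a $(0,2)$-block by (\ref{eq:boundary}). We call $G$
\emph{admissible} if it is $2$-connected and has no coloop and no flap. The
next lemma is proved in Section~\ref{sec:comb}.

\begin{lemma}\label{lem:elim}
Let $v$ be any vertex of an admissible graph $G$ with $n\geq3$. If $G_v$ has
at least three edges, then $G_v$ is admissible.
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:one} and Theorem~\ref{thm:two}}

\begin{proposition}\label{prop:main}
Let $G$ be admissible and let $q$ be equivalent to $p$ on $G$. Then there is
an orthogonal matrix $S$ such that $q_e=Sp_e$ for all $e\in E$.
\end{proposition}
\begin{proof}
We use induction on $n$. Take $v$ and $S$ from Lemma~\ref{lem:star}. If $n=2$,
then $E=E_v$ and we are done, so let $n\geq3$. Every shortcut $g$ at $v$
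satisfies $q_g=Sp_g$. Hence $q$ is equivalent to $p$ on $G_v$.

The vertex $v$ has degree at least three and at least two neighbors. So an
edge in a smallest parallel class of $E_v$ forms shortcuts with at least two
other edges. Two such shortcuts are distinct and have a common end, so by
(\ref{eq:generic}) their vectors under $p$ form a basis of $\R^2$. If they are
the only edges of $G_v$, we are done. Otherwise $G_v$ is admissible by
Lemma~\ref{lem:elim}, and induction gives a matrix $S'$ with $q_e=S'p_e$ on
$E(G_v)$. Since $S'$ and $S$ agree on a basis, they are equal. As
$E\subseteq E_v\cup E(G_v)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
Necessity follows from Lemmas~\ref{lem:conn} and~\ref{lem:red}. When $k=2$, we
apply them also to each $2$-connected component, as Lemma~\ref{lem:glue}
permits.

For sufficiency, Lemma~\ref{lem:glue} lets us assume that $G$ is $2$-connected,
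possibly with $n=2$. Then $G$ has no coloop and no $(0,2)$-block. It has rank
$k$, by hypothesis if $k=2$ and by (\ref{eq:rigid}) if $k=1$. So $G$ is
admissible. Let $q$ be equivalent to $p$, and take $S$ from
Proposition~\ref{prop:main}. Summing $q_e=Sp_e$ along closed walks shows that
$S$ fixes $L(\Gamma_G)$ pointwise. Since $G$ has rank $k$, it fixes
$L(\Gamma)$ pointwise. The equation $q_e=Sp_e$ now says that $q-Sp$ takes the
same value at both ends of $e$. Thus $q-Sp$ is constant, and $q$ is congruent
to $p$.
\end{proof}

\section{Proof of the Combinatorial Part}\label{sec:comb}

\subsection{$M$-components}

In any matroid, being equal or lying in a common circuit is an equivalence
relation, and the rank of the matroid is the sum of the ranks of the
classes~\cite[Chapter~4]{ox}. For the matroid of $G$ we view the classes as
subgraphs and call them \emph{$M$-components}. Those with one edge are the
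coloops, and the others are \emph{nontrivial}. A stress restricts to a stress
on each connected component of its support. So circuits are connected graphs,
and hence so are $M$-components.

The next lemma is usually derived from the theorems of Laman and Ross, as
in~\cite{jj,kst}. We obtain it by differentiating (\ref{eq:stress}) along a
motion. For a related fact about generic stresses and motions, due to Dewar,
see~\cite[Remark~6.2]{ppw}.

\begin{lemma}\label{lem:comp}
Let $H$ be a nontrivial $M$-component. Then $r(H)\geq2|V(H)|-3$. If $H$ is
unbalanced, then $r(H)=2|V(H)|-2$.
\end{lemma}
\begin{proof}
Let $u$ be a motion of $H$. For each edge $e$ of $H$, from $v$ to $w$ say,
$u(w)-u(v)$ is orthogonal to $p_e$. So
\begin{equation}\label{eq:angular}
u(w)-u(v)=t_eJp_e
\end{equation}
for a real number $t_e$, which does not depend on the direction of $e$.

Let $C$ be a circuit in $H$, and let $\omega$ be a stress with support $C$. By
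Section~\ref{sec:matrix}, $u$ is the velocity at $p$ of a smooth curve of maps
equivalent to $p$ on $H$. By Lemma~\ref{lem:stress}, the same $\omega$
satisfies (\ref{eq:stress}) all along this curve. Differentiating at $p$ gives
\[
J\sum_{e\in E_v\cap C}\omega_et_ep_e=0\qquad(v\in V(H)).
\]
Thus $(\omega_et_e)_{e\in C}$ is again a stress of $C$. It must be a multiple
of $\omega$, so $t_e$ is constant on $C$.

Any two edges of $H$ lie in a common circuit, so all the $t_e$ have one value
$t$. As $H$ is connected, $u$ is determined by $t$ and its value at one
vertex. The space of motions therefore has dimension at most three. If $H$ has
a closed walk with label $\gamma\neq0$, then summing (\ref{eq:angular}) along
it gives $tJL(\gamma)=0$. In that case $t=0$ and $u$ is constant.
\end{proof}

\subsection{Counting coloops}

\begin{lemma}\label{lem:count}
Let $G$ be $2$-connected, with at least three edges and no flap. If at most
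three vertices are incident with coloops, then $G$ has no coloop.
\end{lemma}
\begin{proof}
Every vertex has degree at least three. This is clear if $n=2$. If $n\geq3$,
every vertex has at least two neighbors, and a vertex of degree two would form
a flap.

Suppose that $G$ has a coloop, and let $H$ be any nontrivial $M$-component. By
(\ref{eq:boundary}), $|B(H)|\geq2$. If $H$ is balanced, then it has no
parallel edges and so has at least three vertices. In that case $|B(H)|\geq3$,
since otherwise $I(H)$ would be a flap. In both cases Lemma~\ref{lem:comp}
gives
\[
r(H)\geq2|V(H)|-|B(H)|=2|I(H)|+|B(H)|.
\]

Let each nontrivial $M$-component give $2$ to each of its interior vertices
and $1$ to each of its boundary vertices. Let each coloop give $1/2$ to each
of its ends. No $M$-component $H$ gives more than $r(H)$, so the total is at
most $r(G)\leq2n-2$.

A vertex that meets no coloop is interior to one nontrivial $M$-component or
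on the boundary of at least two. It receives at least $2$. A vertex that meets
a coloop is on the boundary of a nontrivial $M$-component or meets at least
three coloops. It receives at least $3/2$. So the total is at least $2n-3/2$,
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:elim}}

\begin{proof}
A path of $G$ with $v$ as an inner vertex can bypass $v$ along a shortcut, so
$G_v$ is $2$-connected. Note that forming $G_v$ commutes with switching at the
other vertices and is unaffected by switching at $v$.

\medskip\noindent\emph{$G_v$ has no flap.}
Suppose that $X$ is a flap of $G_v$. It contains a neighbor $a$ of $v$, since
otherwise it would be a flap of $G$. Let $e$ be an edge from $v$ to $a$.
Switch so that all edges of $G_v$ meeting $X$ have label $0$, and then switch
at $v$ so that $\psi(e)=0$.

Let $f\in E_v$ have head $b\neq a$; there is at least one such edge. The
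shortcut of $e$ and $f$ meets $X$, so $\psi(f)=0$ and
$b\in X\cup N_{G_v}(X)$. The shortcut of $f$ and any edge from $v$ to $a$ also
meets $X$, so every edge from $v$ to $a$ has label $0$. Thus all edges of $G$
meeting $X+v$ have label $0$, and $N_G(X+v)\subseteq N_{G_v}(X)$. Hence $X+v$
is a flap of $G$, a contradiction.

\medskip\noindent\emph{Every coloop of $G_v$ is a shortcut.}
Let $Q$ be the graph formed by the shortcuts. We claim that every motion $u$
of $Q$ extends to a motion of $Q\cup E_v$. Suppose first that $v$ has two
edges to the same vertex $a$. Then every other neighbor $b$ of $v$ is joined
to $a$ by two parallel shortcuts. So $u(b)=u(a)$ by (\ref{eq:generic}), and we
put $u(v)=u(a)$. If $E_v$ has no parallel edges, switch its labels to $0$.
Then $Q$ is an ordinary complete graph on generic points. So $u$ is the
restriction of an infinitesimal isometry $x\mapsto tJx+c$ of the plane, and we
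put $u(v)=tJp(v)+c$.

Now let $g$ be a coloop of $G_v$ outside $Q$. Some motion of $G_v-g$ violates
the constraint of $g$. By the claim it extends to a motion of $G-g$. So $g$ is
a coloop of $G$, a contradiction.

\medskip\noindent\emph{$G_v$ has no coloop.}
If $v$ has at most three neighbors, this now follows from
Lemma~\ref{lem:count}. Otherwise, any two edges of $E_v$ with distinct heads
belong to a set of four edges with distinct heads. Their six shortcuts form a
balanced $K_4$. After switching, this is an ordinary generic $K_4$ in the
plane, which is a circuit. So no shortcut is a coloop.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

\subsection{Global rigidity of finite frameworks}

The combined statement~\cite[Theorem~4.3]{kst} also includes periodicity of
rank zero, which is the finite case. A generic finite framework with at most
three vertices is plainly globally rigid if and only if its graph is complete.
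The rest is Theorem~\ref{thm:jj}, which follows from the case $k=1$ by using
one edge as the lattice.

\begin{proof}[Proof of Theorem~\ref{thm:jj}]
Reflection in a line through a separating set of at most two vertices shows
that $3$-connectivity is necessary, so assume that $G$ is $3$-connected. Choose
an edge $ab$, and put $\Gamma=\mathbb{Z}$ and $L(1)=p(b)-p(a)$. Form $G'$ from
$G-b$, with all labels $0$, by adding an edge from $w$ to $a$ with label $1$
for each neighbor $w\neq a$ of $b$. The restriction $p'$ of $p$ to $V-b$ is
generic over $K$.

Frameworks of $G'$ correspond to frameworks $q$ of $G$ with $q(b)-q(a)=L(1)$,
and corresponding edges have the same vector. Any framework in which $ab$ has
the right length can be rotated into this form. Hence $(G,p)$ is globally
rigid if and only if $(G',p')$ is. Likewise, for $e\neq ab$, the graph $G-e$
is rigid if and only if $G'-e$ is. As $ab$ was arbitrary, Lemma~\ref{lem:red}
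shows that redundant rigidity is necessary.

Conversely, let $G$ be redundantly rigid. Then so is $G'$. Its underlying
graph is the contraction $G/ab$, which is $2$-connected. By
Theorem~\ref{thm:one}, it suffices to show that $G'$ has no flap $X$.

If $a\in X$, then $|N_G(X+b)|\leq2$. By $3$-connectivity, at most two vertices
lie outside $X+b$, so at most one edge of $G'$ misses $X$. Then $G'-e$ is
balanced for some edge $e$, contrary to (\ref{eq:rigid}).

If $a\notin X$, we may assume that $X$ induces a connected subgraph. The edges
meeting $X$ form a balanced subgraph, so $X$ is not adjacent in $G$ to both
$a$ and $b$. Then $N_G(X)$ has at most two vertices and separates $X$ from $a$
or from $b$, contrary to $3$-connectivity.
\end{proof}

\subsection{Other surfaces}

Frameworks on a flat cylinder or a flat torus are $L$-periodic frameworks with
$k=1$ or $k=2$. The characterizations for these surfaces in~\cite{kst} are
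restatements of Theorems~\ref{thm:one} and~\ref{thm:two}, so they are covered
as well.

For the flat cone, the obstacle noted in~\cite{kst} is that a circuit may have
no vertex of degree three. Lemma~\ref{lem:star} does not need such a vertex.
On the cone, however, the bound on the rank is $2n-1$, and the analogue of
(\ref{eq:count}) would be an equality rather than a contradiction. We do not
know whether an analysis of this equality settles the problem.

\end{document}
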